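\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Phonon enhancement of superexchange on lattices of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how electron-phonon coupling changes the magnetic energy of a half-filled Mott insulator on any bipartite lattice. For the Holstein-Hubbard model we prove that the ground state energy at every magnetization is multiplied by the factor found for $J$ from two sites. The relative error in the enhancement is of order $t^2/U^2$, which is optimal. It is uniform in the size of the lattice and in the phonon frequency, even for frequencies far below $J$. For the Su-Schrieffer-Heeger coupling we prove the corresponding result for frequencies well above $J$, and show that this restriction is necessary.
\end{abstract}

\maketitle

The superexchange $J$ is among the best measured energies of the undoped cuprates, and it is routinely used to fix the hopping $t$ and the repulsion $U$ of a model. Since these materials also have appreciable electron-phonon coupling, one would like to know how much of $J$ is due to the lattice. Two things make this difficult. The phonon frequency $\omega_0$ is comparable to $J$ or smaller, so the phonons are not fast compared with the spins. Moreover their effect may be smaller than the corrections to $J_0=4t^2/U$ that are present without them.

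We study this problem at zero temperature for two single-band models: a) the Holstein-Hubbard (HH) model \cite{Hol}, in which local oscillators couple to the charge, and b) the Su-Schrieffer-Heeger (SSH) model \cite{SSH} with on-site repulsion, in which they couple to the hopping.

Zhong and Sch\"uttler \cite{ZS} found that Holstein phonons leave $J$ unchanged as $\omega_0\to0$. Stephan, Capone, Grilli and Castellani \cite{SCGC} diagonalized clusters of two and three sites and found an enhancement in both models at non-zero frequency. Their HH data follow a formula $J_{PT}$ obtained to second order in $t$ after a Lang-Firsov transformation \cite{LF}. The same exchange appears in the strong-coupling theory of Han, Kivelson and Yao \cite{HKY}, whose range of validity is estimated from representative processes, and a many-mode analogue has been derived for cavities \cite{Gru}. Dynamical mean-field calculations indicate that near the Mott transition the HH model resembles a Hubbard model with a reduced $U$ \cite{San}, and Monte Carlo simulations find that SSH phonons favor antiferromagnetism \cite{CLY}. On the rigorous side, uniqueness of the HH ground state and a bound on its charge susceptibility are known \cite{Miy1}. Without phonons there are controlled spin Hamiltonians \cite{DFF}, and the Hubbard and Heisenberg energies agree up to $O(t^4/U^3)$ per site \cite{Miy2}. An error of that size, however, hides the entire Holstein effect when the coupling $g$ is smaller than $t$.

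In this paper we bound the error {\it relative to the phonon effect itself}, for lattices of any size. In case a) the two-site formula turns out to be asymptotically exact for all $\omega_0$. The proof sums all orders in $t$ and $g$ and needs no knowledge of the spin state. It uses space-time loops of empty and doubly occupied sites, a representation known from work on the Mott phase of bosons \cite{FFU}. Closed trajectories have also been used recently to prove a gap in the Hubbard model \cite{Gap}. The additional ingredient here is that reversing one loop changes only the sign of its coupling to the phonons. In case b) there is no such cancellation, and the two-site perturbative formula holds for $\omega_0\gg J$.

The lattice is any connected bipartite graph with $N\ge2$ sites and at most $z$ neighbors per site, and it holds $N$ electrons. Let $s_i=n_i-1$, $x_i=a_i+a_i^\dagger$, and $K_b=\sum_\sigma(c^\dagger_{i\sigma}c_{j\sigma}+h.c.)$ for a bond $b=\langle i,j\rangle$. The HH model is
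\begin{equation}
H=T+\sum_i h_i,\qquad T=-t\sum_bK_b,\qquad
h_i=\frac U2s_i^2+\omega_0a_i^\dagger a_i+g\,s_ix_i ,
\end{equation}
with $t,U,\omega_0>0$ and $g\ge0$. At half filling $D=\frac12\sum_is_i^2$ is the number of doubly occupied sites. In the SSH model the last term of $h_i$ is dropped and, with a fixed orientation of each bond,
\begin{equation}
T=-\sum_bt_bK_b,\qquad t_b=t-g(x_j-x_i).
\label{ssh}
\end{equation}

In both models the fully polarized state has zero energy. We write $-W_M(g)$ for the lowest energy with $S^z=M$, where $|M|<N/2$. This magnetic energy $W_M$ is positive, since a spin configuration with an antiparallel bond and no phonons has zero mean energy and is not an eigenstate. For two sites $W_0$ is the singlet-triplet splitting which defines $J$ in Ref.~\cite{SCGC}. Below, $c$, $C$ and the constants in $O(\cdot)$ depend only on $z$.

We begin with the HH model. Let $\tilde U=U-2g^2/\omega_0$, which vanishes at the bipolaron threshold. The second order exchange \cite{SCGC,HKY} can be written as
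\begin{equation}
J_{PT}=4t^2\int_0^\infty f(\ell)\,d\ell,\qquad
f(\ell)=\exp\Big[-U\ell+2g^2\int_0^\ell(\ell-\tau)e^{-\omega_0\tau}d\tau\Big],
\label{jpt}
\end{equation}
and $e^{-U\ell}\le f(\ell)\le e^{-\tilde U\ell}$. Our main result is the following. {\it If $\tilde U>0$ and $\epsilon=t^2U^4/\tilde U^6\le c$, then for every lattice, every $M$ and every $\omega_0>0$,}
\begin{equation}
\ln\frac{W_M(g)}{W_M(0)}=\big[1+O(\epsilon)\big]\,\ln\frac{J_{PT}}{J_0}.
\label{main}
\end{equation}
At fixed $\tilde U/U$ the error is $O(t^2/U^2)$, and the hypothesis excludes only a window of width $O(t^{1/3}U^{2/3})$ below the threshold. The bound passes to the thermodynamic limit. Using $\phi\le e^\phi-1\le\phi e^\phi$ in (\ref{jpt}), the size of the effect is fixed by
\begin{equation}
\frac{2g^2}{U(U+\omega_0)}\le\frac{J_{PT}}{J_0}-1\le\frac{2g^2U}{\tilde U^2(\tilde U+\omega_0)} .
\end{equation}

There are three consequences. First, the saturation field $\max_MW_M/(N/2-M)$ obeys (\ref{main}) as well. Second, $W_M(g)$ equals the magnetic energy of a pure Hubbard model with a repulsion $U_{\rm eff}$ such that
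\begin{equation}
\ln(U/U_{\rm eff})=[1+O(\epsilon)]\ln(J_{PT}/J_0).
\label{ueff}
\end{equation}
This establishes, for the energy of the insulator, the picture proposed in Ref.~\cite{San}. Third, a change of the ionic mass $m$ varies $\omega_0\propto m^{-1/2}$ at fixed $\tilde U$, and for $\omega_0\le U$ the proof gives
\begin{equation}
-\frac{d\ln W_M}{d\ln m}=[1+O(\epsilon)]\,\frac{\omega_0}{2}\frac{d\ln J_{PT}}{d\omega_0}.
\label{iso}
\end{equation}
For $\omega_0/U\to0$ at fixed $\tilde U/U$, the relative enhancement is therefore $2g^2/U^2$ and the isotope exponent is $g^2/U^2$, up to factors $1+O(\epsilon)$.

To prove these statements, let $\psi$ be any normalized ground state at the given $M$, with energy $E=-W$. Let $\Pi_b$ project on the singlet of two singly occupied sites on $b$, and put
\begin{equation}
p_b=\langle\Pi_b\rangle,\quad P=\sum_bp_b,\quad
\theta=t/\tilde U,\quad\Gamma=U/\tilde U,\quad\kappa=\min(1,g/\tilde U),
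\end{equation}
so that $\epsilon=\theta^2\Gamma^4$. Define $v_i(\tau)=e^{-\tau(H-E)}s_i\psi$ and $G(\tau)=\sum_i\langle s_i\psi|v_i(\tau)\rangle$. We shall show that
\begin{align}
G(\tau)&=8t^2P\int_\tau^\infty(\ell-\tau)f(\ell)\,d\ell+R(\tau),\qquad
|R(\tau)|\le C\theta^4P\big[\Gamma e^{-\tilde U\tau/8}+\kappa^2\big],
\label{G}\\
\langle T\rangle&=-2J_{PT}P+O(\theta^4UP).
\label{T}
\end{align}

Let us first see that this is enough. The commutator $[a_i,H]=\omega_0a_i+gs_i$ gives
\begin{equation}
a_i\psi=-g\int_0^\infty e^{-\omega_0\tau}v_i(\tau)\,d\tau,\qquad
\frac{\partial W}{\partial g^2}=\int_0^\infty e^{-\omega_0\tau}G(\tau)\,d\tau .
\label{HF}
\end{equation}
The second relation is the Hellmann-Feynman theorem. Degeneracies cause no trouble, since $W$ is locally Lipschitz and each one-sided derivative is an expectation value in some ground state. The first term of (\ref{G}) contributes exactly $P\,\partial J_{PT}/\partial g^2$, which is at least $8t^2P/[U^2(U+\omega_0)]$. Because $g^2/\omega_0\le U/2$, we have $\kappa^2/\omega_0\le\min(1/\omega_0,\Gamma^2/U)$, and hence
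\begin{equation}
\int_0^\infty(1+\omega_0\tau)e^{-\omega_0\tau}|R|\,d\tau\le\frac{C\theta^4\Gamma^2P}{U+\omega_0}
=\frac{C\epsilon\,t^2P}{U^2(U+\omega_0)} .
\label{Rint}
\end{equation}
The factor $\kappa^2$ is essential here: without it the bound would diverge as $1/\omega_0$. Thus $\partial W/\partial g^2=[1+O(\epsilon)]P\,\partial J_{PT}/\partial g^2$.

The unknown $P$ is eliminated by means of
\begin{equation}
E=\langle T\rangle+\frac U2G(0)-2g^2\!\int_0^\infty\! e^{-\omega_0\tau}G\,d\tau
+\omega_0g^2\!\int_0^\infty\!\tau e^{-\omega_0\tau}G\,d\tau ,
\label{virial}
\end{equation}
which follows from (\ref{HF}). By (\ref{G}) and (\ref{T}) the four terms are $-P$ times $t\partial_t$, $U\partial_U$, $g\partial_g$ and $\omega_0\partial_{\omega_0}$ applied to $J_{PT}$, with errors $O(\theta^4\Gamma UP)=O(\epsilon J_0P)$. Since $J_{PT}$ is homogeneous of degree one, $W=[1+O(\epsilon)]J_{PT}P$. Therefore $\partial\ln W/\partial g^2=[1+O(\epsilon)]\,\partial\ln J_{PT}/\partial g^2$. As $\epsilon$ increases with $g$, integration gives (\ref{main}).

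At $g=0$ the same relations and homogeneity give
\begin{equation}
\frac{\partial\ln W}{\partial\ln t^2}=1+O(t^2/U^2),\qquad
\frac{\partial\ln W}{\partial\ln U}=-1+O(t^2/U^2).
\label{scal}
\end{equation}
Using the second of these for repulsions between $U/\Gamma^2$ and $U$, together with $J_{PT}/J_0\le\Gamma$, we obtain (\ref{ueff}). Finally, at fixed $\tilde U$,
\[
\frac{dW}{d\omega_0}=\frac{g^2}{\omega_0}\int_0^\infty(1-\omega_0\tau)e^{-\omega_0\tau}G\,d\tau .
\]
The leading part is $P\,dJ_{PT}/d\omega_0$. Since $df/d\omega_0\ge0$ and $f\ge e^{-U\ell}$, it is at least $8t^2g^2P/[\omega_0U(U+\omega_0)^2]$. For $\omega_0\le U$, (\ref{Rint}) then gives (\ref{iso}).

We now derive (\ref{G}) and (\ref{T}) in five steps. For a family of numbers or vectors labelled by sites or bonds, $\|\cdot\|_q$ denotes the $\ell^q$ norm of their magnitudes.

1) Replace $\psi$ by $e^{-L(H-E)}\psi$ and expand all exponentials in $T$. On a finite lattice this series converges in norm. Each term is a sum over histories in which the charges $s_i$ are constant between hops. We call a site with $s_i=\pm1$ a defect, and a maximal time interval during which a site is a defect a segment. A hop changes the charge by one unit at each of its two sites, so at each of them it begins or ends exactly one segment. The segments, joined by the hops, thus form disjoint curves: closed loops, and arcs that end at the initial or final time. Directing doubly occupied segments forward in time and empty ones backward orients each curve consistently. A curve therefore has zero total charge at every instant, unless it connects the initial to the final time. On a bipartite lattice a loop has an even number of hops.

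Fix a family $\gamma$ of curves, with $n$ hops and total segment length $|\gamma|$, and sum over all histories that contain it. The only constraint on the other hops is that they avoid the set $X$ of sites occupied by $\gamma$ at that moment. The sum $A(\gamma)$ is consequently a time-ordered product acting on $\psi$. It contains the $n$ hopping operators, each restricted to the prescribed charges and of norm at most $2t$. Between them stand factors $e^{-\ell(H_X-E)}$, where
\[
H_X=H_{\rm out}+\sum_{i\in X}h_i
\]
and $H_{\rm out}$ is the Hamiltonian of the lattice with $X$ removed.

If $X$ is neutral, the rest of the lattice is half filled and has $S^z=M$. In that sector $H_{\rm out}\ge E$. Indeed, any state of the rest can be completed by placing one electron on each site of $X$, half of them with spin up, and no phonons. This trial state has mean energy $\langle H_{\rm out}\rangle$, since the hops that touch $X$ have zero expectation. Also $h_i\ge\tilde U/2$ on a defect. A neutral family therefore satisfies
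\begin{equation}
\|A(\gamma)\|\le\rho(\gamma)=(2t)^ne^{-\tilde U|\gamma|/2}.
\label{rho}
\end{equation}

If $\gamma$ does not reach the initial time, its first hop acts directly on $\psi$ and creates two defects on some bond $b$. The resulting vector has norm $t\sqrt{2p_b}$. Put $y_j^2=\sum_{b\ni j}p_b$, so that $\|y\|_2^2=2P$. For any function $F\ge0$ on the sites, let $F(\gamma)$ be its maximum over the sites of $\gamma$. Then (\ref{rho}) gains a factor $y(\gamma)$. For closed loops the matrix element $\langle\psi|A(\gamma)\rangle$ gains a second such factor from the last hop.

2) Consider the curves with $n\ge1$ hops through a given point $(i,\tau)$. Follow such a curve from that point, in both directions if it is an arc. It is specified by the division of the hops between the two directions, a neighbor at each hop, the sign of each segment, and $n$ lengths which fix the times of the hops. With the weight $e^{-\tilde U|\gamma|/4}$ each length integrates to at most $4/\tilde U$. We bound $F(\gamma)$ by the sum of $F$ along the walk, and use that the adjacency matrix has norm at most $z$ on every $\ell^q$. Absorbing the factors $n+1$ in $C^n$, we find
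\begin{equation}
\Big\|\int_{\gamma\ni(i,\tau),\ n\ \rm hops}(2t)^ne^{-\tilde U|\gamma|/4}F(\gamma)\Big\|_q
\le(C\theta)^n\|F\|_q,\qquad q=1,2,\infty,
\label{count}
\end{equation}
where the norm refers to $i$. These bounds are summable over $n$ for small $\theta$, and half of the exponent in (\ref{rho}) is still available.

We can now let $L\to\infty$. In the histories where the curve through a chosen point reaches the initial time, include in $\gamma$ all the curves that do so, of which there are at most $N$. This family is neutral, because all the other curves are. Its length is at least $L$, so these histories contribute at most an $N$-dependent constant times $e^{-\tilde UL/4}$. In a matrix element, curves from a chosen point to the distant final time drop out in the same way.

Only the curve through $(i,0)$ need be fixed to compute $v_i(\tau)$. Let $w_i(\tau)$ be the contribution of loops that close before the time $\tau$. The remaining curves are arcs with both ends at time $\tau$, and their length is at least $\tau$. An arc with a single hop leaves a defect at $i$, and so is annihilated by $Q_i=1-s_i^2$. Hence (\ref{count}) gives
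\begin{equation}
\|v(\tau)-w(\tau)\|_2\le C\theta e^{-\tilde U\tau/4}\sqrt P,\qquad
\|w(\tau)\|_2+\|Qv(\tau)\|_2\le C\theta^2\sqrt P .
\label{vw}
\end{equation}

3) The bound on $w$ must be improved by the factor $\kappa$. Let $(-1)^i$ be the sublattice sign, and define
\[
Y_i=Q_i+{\rm i}(-1)^i(c^\dagger_{i\uparrow}c^\dagger_{i\downarrow}+c_{i\downarrow}c_{i\uparrow}).
\]
This unitary operator is even in the fermions, reverses $s_i$, and is the identity on a singly occupied site. The product $Y_iY_j$ is a rotation of the $\eta$-pairing symmetry \cite{Yang}, and it commutes with $K_{\langle i,j\rangle}$. Let $\bar\gamma$ be the loop $\gamma$ with all its charges reversed. Its hopping operators are those of $\gamma$ conjugated by $Y_iY_j$. The factors $Y$ that act on singly occupied sites equal one. The others occur in pairs, $Y_i$ at the start of a segment and $Y_i^\dagger$ at its end. They commute with everything in between except the coupling $gs_ix_i$, whose sign they reverse.

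Thus, if $A_\lambda(\gamma)$ denotes the amplitude with $g$ replaced by $\lambda g$ on the segments of $\gamma$, we have $A(\bar\gamma)=A_{-1}(\gamma)$. The two loops enter $w_i$ with opposite signs, and so combine into $\int_{-1}^1\partial_\lambda A_\lambda\,d\lambda$. The bounds of step 1) hold for all $|\lambda|\le1$.

The derivative inserts $\mp gx_j$ at a point of $\gamma$, which is integrated over a total length $|\gamma|$. We use $\|x_j\Phi\|\le2\|a_j\Phi\|+\|\Phi\|$ and move $a_j$ back to $\psi$. It commutes with the hops. For an evolution in which site $j$ has coupling $g'$,
\begin{equation}
a_je^{-\ell H_X}=e^{-\ell(H_X+\omega_0)}a_j
-g'\int_0^\ell e^{-\ell'(H_X+\omega_0)}s_je^{-(\ell-\ell')H_X}d\ell' .
\label{pull}
\end{equation}
With $\nu_j=\|a_j\psi\|$ this gives
\[
\|\partial_\lambda A_\lambda(\gamma)\|\le g|\gamma|\,\rho(\gamma)\big[2\nu(\gamma)+(1+2g|\gamma|)\,y(\gamma)\big].
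\]
For $g\le\tilde U$ the powers of $|\gamma|$ are absorbed by the spare exponential, and (\ref{count}) yields
\[
\|w(\tau)\|_2\le C\theta^2\kappa\,(\sqrt P+\|\nu\|_2).
\]
For $g>\tilde U$ this already follows from (\ref{vw}).

The phonon number can now be bounded self-consistently. From (\ref{HF}) and (\ref{vw}),
\[
\|\nu\|_2\le\frac{C\theta g}{\tilde U+\omega_0}\sqrt P
+\frac{C\theta^2g\kappa}{\omega_0}\big(\sqrt P+\|\nu\|_2\big).
\]
Here $g/(\tilde U+\omega_0)\le\sqrt\Gamma$ and $g\kappa/\omega_0\le\Gamma$. Since $\|\nu\|_2$ is finite and $\theta^2\Gamma\le\epsilon$ is small, it follows that $\|\nu\|_2\le C\sqrt P$. Therefore
\begin{equation}
\|w(\tau)\|_2\le C\theta^2\kappa\sqrt P .
\label{w}
\end{equation}

4) Next we evaluate the loops with two hops. Let $X=b=\langle i,j\rangle$, with $i$ doubly occupied and $j$ empty for a time $\ell$. The matrix element is $2t^2B(\ell)$, where
\[
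B(\ell)=\langle\varphi|e^{-\ell Z}|\varphi\rangle,\qquad \varphi=\Pi_b\psi,\qquad
Z=Z_0+U+g(x_i-x_j),
\]
and $Z_0=H_{\rm out}-E+\omega_0(a_i^\dagger a_i+a_j^\dagger a_j)$. As in step 1), $Z\ge\tilde U$ on the range of $\Pi_b$.

Projecting $(H-E)\psi=0$ with $\Pi_b$ gives $Z_0\varphi=-\Pi_bV\psi$, where $V$ contains the hops that touch $b$. Such a hop can leave both sites singly occupied only if one of them was a defect. Hence $\|Z_0\varphi\|\le Ct(\|s_i\psi\|+\|s_j\psi\|)$. In $B'=-\langle\varphi|Ze^{-\ell Z}|\varphi\rangle$ we let $Z_0$ and the creation operators act to the left, and move the annihilation operators to the right by (\ref{pull}). The result is
\begin{equation}
\Big|B'+\Big[U-\frac{2g^2}{\omega_0}(1-e^{-\omega_0\ell})\Big]B\Big|
\le e^{-\tilde U\ell}\sqrt{p_b}\;d_b ,
\label{ode}
\end{equation}
with $d_b=\|Z_0\varphi\|+2g(\|Q_ia_i\psi\|+\|Q_ja_j\psi\|)$. By (\ref{HF}) and (\ref{vw}),
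\[
\|d\|_2\le C(t\theta+\theta^2g^2/\omega_0)\sqrt P\le C\theta^2U\sqrt P .
\]
The square bracket in (\ref{ode}) equals $-f'/f$ and is at least $\tilde U$, and $B(0)=p_b$. Integrating, we obtain for either orientation
\begin{equation}
\sum_b|B(\ell)-p_bf(\ell)|\le C\theta^2U\,\ell\,e^{-\tilde U\ell}P .
\label{bub}
\end{equation}

5) In $G(\tau)$ we fix the loops through $(i,0)$ and $(i,\tau)$, and distinguish three cases. If neither loop meets the time $\tau/2$, the sum factorizes there and equals $\|w(\tau/2)\|_2^2$. By (\ref{w}) this is at most $C\theta^4\kappa^2P$. If the two points lie on one loop with two hops, there are two orientations, two choices of $i$ on the bond, and a range $\ell-\tau$ of starting times. With (\ref{bub}) this gives the first term of (\ref{G}), with an error $C\theta^4\Gamma e^{-\tilde U\tau/2}P$. In every other case there are at least four hops, and the total length is at least $\tau/2$. We apply (\ref{count}) with $q=1$ and $F=y^2$. If there are two loops, we do this for each in turn and bound the other with $q=\infty$ and $F=1$. The total is at most $C\theta^4e^{-\tilde U\tau/8}P$, which proves (\ref{G}).

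For $\langle T\rangle$ we fix the loop that contains the inserted hop. The loops with two hops have two orientations, and either hop may be the inserted one. They give $-8t^2P\int f\,d\ell+O(\theta^4UP)$. A loop with $n\ge4$ hops is a curve from the inserted hop with $n-1$ further hops, and these contribute $O(t\theta^3P)$ in all. This proves (\ref{T}) and completes the proof.

The order of the error in (\ref{main}) cannot be improved. For two sites at $g=0$, put $\Delta=(U^2+16t^2)^{1/2}$. Then $W=(\Delta-U)/2$ and $G(\tau)=(2W/\Delta)e^{-(U+W)\tau}$. The ratio of $\partial\ln W/\partial g^2$ to $\partial\ln J_{PT}/\partial g^2$ is thus at most $U/\Delta\simeq1-8t^2/U^2$, for any $\omega_0$. Nor can the bipartite structure be dropped. On a triangle there are Hubbard ground states with $\langle s_i\rangle$ of order $t^3/U^3$, whereas on bipartite lattices such charges are forbidden by symmetry \cite{BBMK}. Displacing the oscillators then gains an energy $(g^2/\omega_0)\sum_i\langle s_i\rangle^2$. This survives as $\omega_0\to0$ at fixed $\tilde U$, although $J_{PT}\to J_0$.

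We turn to the SSH model (\ref{ssh}), for which second order perturbation theory on two sites gives \cite{SCGC}
\[
J_{S}=\frac{4t^2}{U}+\frac{8g^2}{U+\omega_0}.
\]
Here our result is as follows. {\it If $g\le t$, $\omega_0\le U$ and $\eta=t/U+t^2/(U\omega_0)\le c$, then for every lattice and every $M$,}
\begin{equation}
\ln\frac{W_M(g)}{W_M(0)}=\big[1+O(\eta)\big]\ln\frac{J_{S}}{J_0}.
\label{mainssh}
\end{equation}
This range includes enhancements by a factor close to three.

For the proof, split $K_b=K_b^++K_b^0+K_b^-$ according to the change in $D$, and note that $K_b^-K_b^+=4\Pi_b$. From now on $D$ and ${\cal N}$ denote the mean numbers of doubly occupied sites and of phonons. Let $S$ be one of these operators, or a product of two of them on the same or adjacent bonds. It annihilates the states in which its sites are singly occupied with maximal spin. These states form the kernel of the sum of $\Pi_b$ and $s_j^2$ over the cluster, so $S^\dagger S$ is at most $C$ times that sum. With $\|x_j\Phi\|\le2\|a_j\Phi\|+\|\Phi\|$ and $b$ in the cluster, summation over all positions gives
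\begin{equation}
\|t_bS\psi\|_2\le Ct\,(\sqrt P+\sqrt D+\sqrt{\cal N}).
\label{loc}
\end{equation}
Both $K_b^+$ and $K_b^0$ leave a defect on $b$. Since $E<0$, it follows that
\[
UD+\omega_0{\cal N}\le|\langle T\rangle|\le Ct\sqrt D\,(\sqrt P+\sqrt D+\sqrt{\cal N}).
\]
For small $\eta$ the last two terms can be absorbed on the left, using $Ct\sqrt{D{\cal N}}\le\omega_0{\cal N}/2+C^2t^2D/(2\omega_0)$. Hence
\begin{equation}
D\le C(t/U)^2P,\qquad{\cal N}\le C\eta P .
\label{apri}
\end{equation}

Write the coupling as $g\sum_kx_kF_k$, where $F_k=\sum_{b\ni k}\pm K_b$, and let ${\cal R}=(H-E+\omega_0)^{-1}$. Then $a_k\psi=-g{\cal R}F_k\psi$ and $\partial W/\partial g^2=\sum_k\langle F_k{\cal R}F_k\rangle$. The vector $F_k\psi$ has excitation energy close to $U$, because
\[
r_k=(H-E-U)F_k\psi=[T,F_k]\psi-U(F_k^0+2F_k^-)\psi
\]
satisfies $\|r\|_2\le Ct\sqrt P$ by (\ref{loc}) and (\ref{apri}). Furthermore $\sum_k\|F_k\psi\|^2=8P[1+O(t/U)]$. Indeed, the diagonal terms of $F_k^+$ give $8P$, its cross terms require a defect in both bra and ket and are $O(D)$, and $\|(F^0+F^-)\psi\|_2\le C\sqrt D$. We have the exact identity
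\[
\langle F_k{\cal R}F_k\rangle=\frac{\|F_k\psi\|^2}{U+\omega_0}
-\frac{\langle F_k\psi|r_k\rangle-\langle r_k|{\cal R}|r_k\rangle}{(U+\omega_0)^2}.
\]
Since $\|{\cal R}\|\le1/\omega_0$, it gives
\begin{equation}
\frac{\partial W}{\partial g^2}=\frac{8P}{U+\omega_0}[1+O(\eta)].
\label{dg}
\end{equation}

We also need $\partial W/\partial t=\sum_b\langle K_b\rangle=2\,{\rm Re}\sum_b\langle K_b^-\rangle+O(D)$. From $\langle[H,K_b^-]\rangle=0$ we have $U\langle K_b^-\rangle=\langle[T,K_b^-]\rangle$. One term of this commutator is $4t_b\Pi_b$. All the others vanish unless the ket has a defect on $b$, so by (\ref{loc}) their sum is $O(t\sqrt{PD})=O(t^2P/U)$. To estimate the phonon part of $t_b\Pi_b$ we use
\[
a_k\psi=-\frac{g}{U+\omega_0}\,(F_k\psi-{\cal R}r_k),
\]
and $\|\Pi_bF_k\psi\|\le C\|s_k\psi\|$ for $k\in b$. These give $\|\Pi_ba_k\psi\|_2\le C\eta\sqrt P$, and so $\sum_b\langle t_b\Pi_b\rangle=tP[1+O(\eta)]$. Thus
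\begin{equation}
\frac{\partial W}{\partial t^2}=\frac{4P}{U}[1+O(\eta)].
\label{dt}
\end{equation}

Now lower $g^2$ to zero while raising $t^2$ at the rate $\beta_\pm=(1\pm C'\eta)\,2U/(U+\omega_0)$. The hopping at most doubles, so (\ref{dg}) and (\ref{dt}) apply along both paths. For $C'$ large enough, $W$ increases along the first path and decreases along the second. Hence $W_M(g)$ lies between the magnetic energies of two Hubbard models, with
\[
t_\pm^2/t^2=1+(1\pm C'\eta)(J_S/J_0-1).
\]
The first relation in (\ref{scal}) and the concavity of the logarithm then give (\ref{mainssh}).

The condition $\omega_0\gg J_0$ is necessary. For two sites at $g=0$ one has exactly
\[
\frac{\partial W}{\partial g^2}=\frac{8U^2}{\Delta^2(\Delta+\omega_0)}+\frac{128\,t^2}{\Delta^2\omega_0}.
\]
The second term is the static relaxation of the bond, which also appears in the spin-phonon calculation of Ref.~\cite{SCGC}. Its size relative to the first is of order $J_0/\omega_0$.

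In summary, the enhancement of superexchange seen on small clusters holds on every bipartite lattice of bounded coordination at small $t/U$. Holstein phonons multiply the magnetic energy at all magnetizations by $J_{PT}/J_0$, however slow they are. SSH phonons multiply it by $J_S/J_0$ when they are fast compared with the spins. We have not optimized the constants, and the results concern ground state energies rather than excitation gaps or long-range order. For a single-band description of the cuprates with nearest neighbor hopping and Holstein coupling, they imply a relative shift of $J$ of about $2g^2/U^2$ and an isotope exponent of about $g^2/U^2$. Within the strong-coupling regime, a substantially larger isotope effect away from the bipolaron threshold would have to come from another type of coupling or from hopping that breaks the bipartite structure.

\end{document}
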